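\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.15in]{geometry}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{hyp}[definition]{Hypothesis}
\newtheorem{remark}[definition]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bH}{\mathbf H}
\newcommand{\bs}{\mathbf s}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
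\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\hA}{\widehat A}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Frac}{Frac}

\title[Determinants and the growth of Tate--Shafarevich groups]{On determinants and the growth of Tate--Shafarevich groups of $p$-supersingular abelian varieties of $\GL_2$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short treatment of a theorem of I\c{s}{\i}k and Lei on $p$-supersingular abelian varieties of $\GL_2$-type over $\Zp$-extensions of number fields. The signed Selmer groups and the Selmer groups at finite layers are all read off from one determinant. Assuming that the signed Selmer groups are cotorsion, we prove that the Mordell--Weil rank is bounded and give an exact formula for the growth of the Tate--Shafarevich groups. We deduce the closed formula of I\c{s}{\i}k--Lei, with a corrected normalization, whenever one term of the determinant dominates. This holds if $a_p=0$, if the base field is $\Q$, and in every case to which the original argument applies. The remaining case corresponds to a gap in that argument, and there we obtain only the exact formula.
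\end{abstract}

\maketitle

\section{Introduction}

The model for the results discussed here is Iwasawa's theorem \cite{Iwa73} that the exponent of $p$ in the class number of the $n$-th layer of a $\Zp$-extension is $\mu p^n+\lambda n+\nu$ for large $n$. Mazur \cite{Maz72} carried this over to Tate--Shafarevich groups at good ordinary primes, provided that the Selmer group over the tower is cotorsion.

At a supersingular prime an extra term appears. For elliptic curves over the cyclotomic $\Zp$-extension of $\Q$, it was determined by Kurihara \cite{Kur02}, Perrin-Riou \cite{PR03}, Kobayashi \cite{Kob03}, Pollack \cite{Pol05} and Sprung \cite{Spr13}. Modular forms are treated in \cite{Spr17,LLZ17}, and cyclotomic towers of number fields in \cite{LP20,LL22}. For other towers and reduction types, see \cite{LLM23,FL26,KM26}.

Iovita and Pollack \cite{IP06} considered elliptic curves with $a_p=0$ over $\Zp$-extensions of number fields in which $p$ splits completely. I\c{s}{\i}k and Lei \cite[Theorem A]{IL25} recently stated a generalization to abelian varieties of $\GL_2$-type, with $a_p$ possibly non-zero. Their argument uses Honda theory, the joint image of the signed Coleman maps, Poitou--Tate duality, fine Selmer groups and Kobayashi ranks. The aim of this article is to give an argument that needs none of these.

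\subsection{Statement of the main theorem}
Let $A/\Q$ be an abelian variety attached to a weight two newform with trivial nebentype and Hecke field $F$, with $\cO_F\hookrightarrow\mathrm{End}(A)$. Let $p$ be an odd prime of good supersingular reduction. Fix a prime $v\mid p$ of $F$, with ramification index $e_v$, and let $\cO$ be the ring of integers of $F_v$. We normalize $\ord_p(p)=1$ on $\overline F_v$ and put $r_p=\ord_p(a_p)$. All slopes of Frobenius equal $1/2$, so $1/2\le r_p\le\infty$.

Let $K_\infty=\bigcup K_n$ be a $\Zp$-extension of a number field $K$ of degree $d$. Fix a topological generator $\gamma$ of its Galois group $\Gamma$, and write $\Lambda=\cO[[\Gamma]]=\cO[[X]]$ with $X=\gamma-1$. The hypotheses are those of \cite{IL25}.

\begin{hyp}\label{hyp:split}
There are $d$ primes $\fp_1,\dots,\fp_d$ of $K$ above $p$, and all are totally ramified in $K_\infty$.
\end{hyp}

\begin{hyp}\label{hyp:tors}
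For each $\bs=(s_i)\in\{\sharp,\flat\}^d$, the Pontryagin dual $\cX^\bs$ of the signed Selmer group $\Sel_v^\bs(A/K_\infty)$ (Definition \ref{def:sel}) is $\Lambda$-torsion.
\end{hyp}

Let $\mu_\bs$ and $\lambda_\bs$ be the Iwasawa invariants of $\cX^\bs$, where $\mu_\bs$ counts powers of a uniformizer of $\cO$. Put $\omega_n=\gamma^{p^n}-1$, $\Phi_n=\omega_n/\omega_{n-1}$ and $\phi(p^n)=p^n-p^{n-1}$. Define row vectors $h_n=(H_n^\sharp,H_n^\flat)\in\Lambda^2$ by
\begin{equation}\label{eq:H}
h_0=(1,0),\qquad h_1=(a_p,1),\qquad h_{n+1}=a_ph_n-\Phi_nh_{n-1}\quad(n\ge1).
\end{equation}
For a power series $g$ and $\zeta\in\mu_{p^\infty}$, we write $g(\zeta)$ for the value of $g$ at $\gamma=\zeta$. For even $n$, set
\[
q_n^\sharp=\phi(p^n)\sum_{\substack{0<k<n\\ k\text{ odd}}}p^{-k},\qquad
q_n^\flat=\phi(p^n)\Bigl(r_p+\sum_{\substack{0<k<n\\ k\text{ even}}}p^{-k}\Bigr).
\]
For odd $n$, use the same formulae with $\sharp$ and $\flat$ exchanged. Then $F_v(\bs,n):=\sum_iq_n^{s_i}$ is the quantity of \cite[Proposition 7.9]{IL25}. Finally, put
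\[
w(\bs,n)=e_vF_v(\bs,n)+\phi(p^n)\mu_\bs+e_v\lambda_\bs .
\]

\begin{thmx}\label{thm:main}
Assume Hypotheses \ref{hyp:split} and \ref{hyp:tors}.
\begin{itemize}
\item[(i)] The number $r_\infty:=\sup_n\rank_{\cO_F}A(K_n)$ is finite.
\end{itemize}
Suppose in addition that $\Sha(A/K_n)[v^\infty]$ has finite $\cO$-length $e_n$ for all $n$.
\begin{itemize}
\item[(ii)] There are generators $f_\bs$ of the characteristic ideals of the $\cX^\bs$ such that, for $n\gg0$,
\[
e_n-e_{n-1}=e_v\sum_{\zeta\text{ of order }p^n}\ord_pD_n(\zeta)-e_vr_\infty,
\qquad D_n:=\sum_\bs f_\bs H_n^{s_1}\cdots H_n^{s_d}.
\]
\item[(iii)] For $n\gg0$, the set of $\bs$ minimizing $w(\bs,n)$ depends only on the parity of $n$. If this set has a single element $\bs$, then
\begin{equation}\label{eq:closed}
e_n-e_{n-1}=e_vF_v(\bs,n)+(p^n-p^{n-1})\mu_\bs+e_v\lambda_\bs-e_vr_\infty .
\end{equation}
It has a single element, for both parities, in each of the following cases:
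\begin{itemize}
\item[(a)] $a_p=0$ (for example, $A$ is an elliptic curve and $p\ge5$);
\item[(b)] $\mu_{(\sharp,\dots,\sharp)}=\mu_{(\flat,\dots,\flat)}=\min_\bs\mu_\bs$ (for example, both vanish);
\item[(c)] the effect on $(\mu_\bs,\lambda_\bs)$ of changing any one sign $s_i$ does not depend on the other signs (for example, $K=\Q$).
\end{itemize}
\end{itemize}
\end{thmx}

Part (i) is \cite[Theorem A(i)]{IL25}. Formula \eqref{eq:closed} corresponds to \cite[Theorem A(ii)]{IL25}, from which it differs in two respects.

\begin{remark}[Normalization]
In \cite{IL25}, the terms $F_v(\bs,n)$ and $r_\infty$ appear without the factor $e_v$. The two formulae agree when $e_v=1$. For $e_v>1$ the factor is needed: when $a_p=0$, the two right-hand sides differ by $(e_v-1)(F_v(\bs,n)-r_\infty)$, which is unbounded.
\end{remark}

\begin{remark}[The case of a tie]\label{rem:tie}
In \cite{IL25}, the closed formula is asserted for some $\bs$ with no condition on the minimizers. \emph{We do not prove that assertion when several $\bs$ minimize $w(\bs,n)$.} In that situation, which requires $a_p\ne0$ and $d\ge2$, we prove only (i) and (ii).

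The argument of \cite{IL25} does not cover this situation either. It rests on \cite[Proposition 7.2]{IL25}, which asserts that for each $i$ there is a non-zero global Iwasawa class $z_i$ that vanishes at all $\fp_j$ with $j\ne i$. The proof infers that a submodule of a direct sum meets each summand from the fact that it projects non-trivially to each summand. This inference fails for the graph of an automorphism of $\Lambda^2$. When the classes $z_i$ do exist, the Poitou--Tate sequence \cite[(5.1)]{IL25} shows that the characteristic ideal of $\cX^\bs$ is generated by $\prod_i\Col_i^{s_i}(z_i)$ times an element of $\Frac\Lambda$ independent of $\bs$. We are then in case (c). Thus \eqref{eq:closed} is proved here whenever the conclusion of that proposition holds.
\end{remark}

\begin{remark}[Earlier work]
The closest predecessor of our method is \cite{IP06}. Following Perrin-Riou \cite{PR90}, it presents dual Selmer groups as cokernels of maps from local points; see also \cite{Pol05}. A sum of minors like $D_n$ occurs in the work of Lei and Ponsinet \cite[Theorem 3.4]{LP20}, who show that its non-vanishing bounds the rank in cyclotomic towers. The polynomials $H_n^\bullet$, the maps $\Col^\bullet$ and the choice of a sign by comparing valuations are due to Sprung \cite{Spr12,Spr13}. The local points go back to \cite{PR90,Kob03,IP06}, and the operator used to construct them is the one underlying Honda's theory \cite{Hon70}.
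\end{remark}

\subsection{Organization}
In Section \ref{sec:points}, we construct the local points by successive approximation on the formal group of $A$ itself. In Section \ref{sec:col}, we define the signed Coleman maps and relate their kernels to these points. Section \ref{sec:sel} expresses all the Selmer groups through a presentation of one $\Lambda$-module. Theorem \ref{thm:main} then follows from the snake lemma in Section \ref{sec:proof}. Appendix \ref{app} shows that $D_n(\zeta)\neq0$ for large $n$; it is needed only in the case of a tie. No result of \cite{IL25} is used in the proofs.

\subsection{Outlook}
In the case of a tie, part (ii) reduces the closed formula to a question about cancellation among the $f_\bs$. Their non-vanishing alone does not settle it. Suppose that $d=2$, $a_p\ne0$, $f_{\sharp\flat}=1$, $f_{\flat\sharp}=p-1$ and $f_{\sharp\sharp}=f_{\flat\flat}=p^N$ with $N$ large. Then $D_n(\zeta)$ has the valuation of $pH_n^\sharp(\zeta)H_n^\flat(\zeta)$, which is not the valuation of any of its four terms. This example is purely formal, and we do not know whether such behaviour occurs for an abelian variety.

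\section{Local points over Lubin--Tate extensions}\label{sec:points}

We write $a=a_p$, $\Lambda_n=\Lambda/\omega_n$, $W=A[v^\infty]$, and $T$ for the $v$-adic Tate module. In this section and the next, $k_\infty=\bigcup k_n$ is a totally ramified $\Zp$-extension of $\Qp$ with Galois group $\Gamma$.

Choose a universal norm $\pi\equiv p\bmod p^2$ from $k_\infty$, and put $\ff(t)=(1+t)^p-1+(\pi-p)t$. Choose $t_n\in\overline{\Q}_p$ with $t_n=0$ for $n\le0$, $t_1\ne0$ and $\ff(t_n)=t_{n-1}$. By Lubin--Tate theory, $t_n$ is a uniformizer of the totally ramified field $L_n=\Qp(t_n)$ for $n\geq1$, and $k_n$ is the subfield of $L_{n+1}$ fixed by $\Delta=\mu_{p-1}$. The coefficient of $t^{p-1}$ in $\ff$ is $p$, so
\begin{equation}\label{eq:trt}
\Tr_{L_n/L_{n-1}}t_n=-p\qquad(n\ge1).
\end{equation}

Let $\hA$ be the formal group of $A$ over $\Zp$. Let $R$ be $\Zp[[t]]$ or the ring of integers of a finite extension $L/\Qp$. The points of $\hA$ in the maximal ideal of $R$ form an $\cO_F\otimes\Zp$-module, whose $v$-component we denote by $\hA_v(R)$. The $v$-component of the Lie algebra is free of rank one over $\cO$. We fix a basis of it, so that $\log$ maps $\hA_v(\cO_L)$ to $\cO\otimes_{\Zp}L$.

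Put $E_n=\hA_v(\cO_{k_n})$. This is the $v$-adic completion of $A(k_n)$, because the reduction of $A$ has no point of order $p$. As $p$ is odd, $\log$ identifies $E_0$ with $p\cO$. Hence $W(\Qp)=0$, and since $\Gamma$ is pro-$p$,
\begin{equation}\label{eq:notors}
W(k_\infty)=0 .
\end{equation}
Thus $E_n$ is $\cO$-free of rank $p^n$, and $\log$ is injective on it.

\begin{lemma}
There is a surjective homomorphism $\theta:\hA_v(\Zp[[t]])\to\cO[[t]]$ such that, for all $y$ and all $n\ge0$,
\begin{equation}\label{eq:theta}
p\log y(t_n)-a\log y(t_{n-1})+\log y(t_{n-2})=p\,\theta(y)(t_n)\quad\text{in }\cO\otimes_{\Zp} L_n .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi y=y\circ\ff$. Modulo $p$, the operator $\varphi$ acts as the Frobenius endomorphism of the reduction of $A$. By the Eichler--Shimura relation, $(p-a\varphi+\varphi^2)y$ therefore has coordinates in $p\Zp[[t]]$. So
\[
\theta(y):=p^{-1}\log\bigl((p-a\varphi+\varphi^2)y\bigr)
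\]
lies in $\cO[[t]]$, and it satisfies \eqref{eq:theta}. On constant points, $\theta=p^{-1}(p-a+1)\log$ has image $\cO$. If $k\ge1$ and $y\equiv bt^k\bmod t^{k+1}$, where $b\in\cO$ is any tangent vector, then
\[
\theta(y)\equiv(1-a\pi^k/p+\pi^{2k}/p)\,bt^k \bmod t^{k+1}.
\]
The factor in parentheses is a unit. Surjectivity follows by $t$-adic approximation.
\end{proof}

\begin{definition}\label{def:points}
Fix $y$ with $\theta(y)=1+t$. For $n\geq0$, put $c_n=y(t_n)$ and $d_n=\Tr_{L_{n+1}/k_n}c_{n+1}\in E_n$.
\end{definition}

\begin{remark}
Solving \eqref{eq:theta} gives $\log c_n=p/(1+p-a)+\sum_{k\ge0}x_kt_{n-k}$, where $x_{-1}=0$, $x_0=1$ and $px_k=ax_{k-1}-x_{k-2}$. These are the logarithms of the points in \cite[Definition 3.1]{IL25}. So our $d_n$ are the $v$-components of the points used there, up to a common factor in $\cO^\times$ coming from the basis of the Lie algebra.
\end{remark}

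\begin{prop}\label{prop:trace}
The point $c_0$ generates $E_0$. Writing $\Tr$ for the trace to the preceding layer, we have
\[
d_0=(a-2)c_0,\qquad \Tr d_1=ad_0-(p-1)c_0,\qquad \Tr d_{n+1}=ad_n-d_{n-1}\quad(n\ge1).
\]
\end{prop}

\begin{proof}
Equation \eqref{eq:theta} with $n=0$ reads $(1+p-a)\log c_0=p$, which gives the first assertion. Applying $\Tr_{L_n/L_{n-1}}$ to \eqref{eq:theta} and using \eqref{eq:trt}, we find
\[
\Tr_{L_n/L_{n-1}}\log c_n=
\begin{cases}
(a-2)\log c_0&\text{if }n=1,\\
a\log c_{n-1}-\log c_{n-2}&\text{if }n\ge2.
\end{cases}
\]
Take the trace under $\Delta$ in the second case, and use the injectivity of $\log$ on each $E_n$.
\end{proof}

\begin{prop}\label{prop:gen}
For $n\ge1$, the module $E_n/E_{n-1}$ is free over $\Lambda/\Phi_n$ with basis $d_n$.
\end{prop}

\begin{proof}
We first show that $\xi_n=\Tr_{L_{n+1}/k_n}t_{n+1}$ generates $\cO_{k_n}/\cO_{k_{n-1}}$ over $\Zp[\gamma]$ (compare \cite[Proposition 4.4]{IP06}). The different of the wildly ramified cyclic extension $k_1/\Qp$ has exponent at least $2p-2$, so the trace maps $\fm_{k_1}^2$ into $p^2\Zp$. Since $\xi_1$ has trace $-p(p-1)$, it is a uniformizer of $k_1$. Now $\xi_n$ is the value at $t_{n+1}$ of the series $\sum_{\eta\in\Delta}[\eta]_\ff(t)\in t\Zp[[t]]$. The case $n=1$ shows that this series vanishes modulo $p$ to order exactly $p-1$. Hence $\xi_n$ is a uniformizer of $k_n$ for all $n\geq1$.

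The quotient $\cO_{k_n}/\cO_{k_{n-1}}$ is torsion-free of rank one over the discrete valuation ring $\Zp[\gamma]/\Phi_n$, which has uniformizer $\gamma-1$. It is generated by $\xi_n$, because
\[
(\gamma-1)\cO_{k_n}+\cO_{k_{n-1}}\subset\Zp+\fm_{k_n}^2
\]
and the right-hand side contains no uniformizer.

Now let $x\in E_n$. It is the value at $t_{n+1}$ of a point of $\hA_v(\Zp[[t]])$. Taking the trace of \eqref{eq:theta} under $\Delta$ gives
\[
\log x\in\cO\otimes(\cO_{k_n}+k_{n-1}),\qquad \log d_n\equiv\xi_n\bmod\cO\otimes k_{n-1}.
\]
So $\log(x-gd_n)\in\cO\otimes k_{n-1}$ for some $g\in\Lambda$. As $\log$ is injective, $x-gd_n$ is fixed by $\Gal(k_n/k_{n-1})$ and lies in $E_{n-1}$. Thus $d_n$ generates $E_n/E_{n-1}$. This module is killed by $\Phi_n$ and has $\cO$-rank $\phi(p^n)$, so it is free over $\Lambda/\Phi_n$.
\end{proof}

\section{Signed Coleman maps}\label{sec:col}

The next two lemmas are known; see \cite{Spr12} and \cite[\S3.2]{BBL24} for the first, and \cite{Spr13} and \cite[Proposition 4.6]{LLZ17} for the second. We include short proofs.

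\begin{lemma}\label{lem:dec}
Let $g_n\in\Lambda_n$ ($n\geq0$) satisfy $g_{n+1}\equiv ag_n-\Phi_ng_{n-1}\bmod\omega_n$ for all $n\ge1$. Then there are unique $g^\sharp,g^\flat\in\Lambda$ with $g_n\equiv H_n^\sharp g^\sharp+H_n^\flat g^\flat\bmod\omega_n$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Fix $N\geq1$ and lifts $\tilde g_N,\tilde g_{N-1}\in\Lambda$. For $n=N-1,\dots,1$ in turn, $\tilde g_{n-1}:=(a\tilde g_n-\tilde g_{n+1})/\Phi_n$ lies in $\Lambda$ and lifts $g_{n-1}$. These lifts obey the recursion \eqref{eq:H}, so the pair $(\tilde g_0,\tilde g_1-a\tilde g_0)$ solves the congruences for $n\le N$. Existence follows from the compactness of $\Lambda^2$.

For uniqueness, suppose that $H_n^\sharp g^\sharp+H_n^\flat g^\flat=\omega_ny_n$ for all $n$. Then \eqref{eq:H} gives $y_{n-1}=ay_n-\Phi_{n+1}y_{n+1}$. By Nakayama's lemma, the ideal generated by the $y_n$ is zero. Taking $n=0,1$ gives $g^\sharp=g^\flat=0$.
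\end{proof}

\begin{lemma}\label{lem:val}
If $\zeta$ has order $p^n>1$, then $\phi(p^n)\ord_pH_n^\bullet(\zeta)=q_n^\bullet$ for $\bullet\in\{\sharp,\flat\}$. If $a\ne0$, then
\begin{equation}\label{eq:frac}
q_n^\sharp-q_n^\flat=(-1)^{n-1}\Bigl(r_p-\frac1{p+1}\Bigr)\phi(p^n)+\frac{p-1}{p+1}.
\end{equation}
\end{lemma}

\begin{proof}
For $1\le j<n$ we have $\ord_p\Phi_j(\zeta)=p^{j-n}$. Put $b_0=b_1=0$ and $b_{j+1}=p^{j-n}+b_{j-1}$. Call $\sharp$ the leading sign for even $j$, and $\flat$ the leading sign for odd $j$. We claim that, for $1\le j\le n$, the valuation of $H_j^\bullet(\zeta)$ is $b_j$ for the leading sign and $r_p+b_{j-1}$ for the other sign.

This is clear for $j=1$. Consider the two terms of $H_{j+1}^\bullet=aH_j^\bullet-\Phi_jH_{j-1}^\bullet$. If $\bullet$ is leading for $j+1$, their valuations are $2r_p+b_{j-1}$ and $b_{j+1}$, and the second is smaller. Otherwise they are $r_p+b_j$ and $p^{j-n}+r_p+b_{j-2}$, the latter being $\infty$ if $j=1$. Here the first is smaller, unless $a=0$ and both are infinite. This proves the claim. The case $j=n$ is the first assertion, and \eqref{eq:frac} follows by summing a geometric series.
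\end{proof}

We recall some standard facts. Since $\det T\cong\cO(1)$, local Tate duality identifies $H^1(k_n,T)$ with the Pontryagin dual of $H^1(k_n,W)$. By \eqref{eq:notors} and the local Euler characteristic formula, $H^1(k_n,T)$ is $\cO$-free of rank $2p^n$, and the cup product $\langle\ ,\ \rangle_n$ on it is a perfect $\cO$-valued pairing \cite[Chapter VII]{NSW08}. We view $E_n$ inside $H^1(k_n,T)$ by the Kummer map. It is its own orthogonal complement, and it is the annihilator of the Kummer image in $H^1(k_n,W)$ \cite[Proposition 3.8, Example 3.11]{BK90}.

Let $\bH=\varprojlim H^1(k_n,T)$. By \eqref{eq:notors}, inflation--restriction and duality, $\bH/\omega_n=H^1(k_n,T)$. Hence $\bH$ has two generators by Nakayama's lemma, and it is free on them by comparing ranks. We fix an isomorphism $\bH=\Lambda^2$.

For $z,z'\in H^1(k_n,T)$, put
\[
\{z,z'\}_n=\sum_{\sigma\in\Gal(k_n/\Qp)}\langle z,\sigma z'\rangle_n\,\sigma\in\Lambda_n .
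\]
This pairing is perfect. It is $\Lambda$-linear in $z$, and semilinear in $z'$ for the involution $\iota:\gamma\mapsto\gamma^{-1}$. For $z\in\bH$, Proposition \ref{prop:trace} shows that Lemma \ref{lem:dec} applies to $g_n=\{z,d_n\}_n$.

\begin{definition}
The signed Coleman maps are the unique $\Lambda$-linear maps $\Col^\sharp,\Col^\flat:\bH\to\Lambda$ such that
\[
\{z,d_n\}_n\equiv H_n^\sharp\Col^\sharp(z)+H_n^\flat\Col^\flat(z)\bmod\omega_n\qquad(n\ge0).
\]
\end{definition}

These congruences also characterize the maps of \cite[\S4]{IL25}. By Proposition \ref{prop:trace},
\[
\Col^\sharp(z)\equiv(a-2)\langle z,c_0\rangle_0,\qquad \Col^\flat(z)\equiv(1-p)\langle z,c_0\rangle_0\pmod X .
\]
Both maps are therefore surjective, as $c_0$ generates a direct summand of $H^1(\Qp,T)$. Define $\kappa^\bullet\in\Lambda^2$ by $\Col^\bullet(z)=\det(z,\kappa^\bullet)$. Then $\kappa^\bullet$ is part of a basis, so
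\begin{equation}\label{eq:ker}
\ker\Col^\bullet=\Lambda\kappa^\bullet .
\end{equation}

\begin{prop}\label{prop:kappa}
Let $n\ge1$ and $\kappa_n=H_n^\sharp\kappa^\sharp+H_n^\flat\kappa^\flat$. View $d_n$ in $\Lambda_n^2$. For each $\zeta$ of order $p^n$ there is a scalar $u_\zeta$ with $d_n(\zeta)=u_\zeta\kappa_n(\zeta)$, and $\prod_\zeta|u_\zeta|=1$.
\end{prop}

\begin{proof}
By perfectness, $\{z,z'\}_n=\det(z,J\iota(z'))$ for some $J\in\GL_2(\Lambda_n)$. The definition of the Coleman maps says that $\{z,d_n\}_n=\det(z,\kappa_n)$. Hence $\kappa_n=J\iota(d_n)$ in $\Lambda_n^2$, and $\|\kappa_n(\zeta)\|=\|d_n(\zeta^{-1})\|$ for the maximum norm. This norm is non-zero by Proposition \ref{prop:gen}. Since $E_n$ is isotropic, $\det(d_n,\kappa_n)=\{d_n,d_n\}_n=0$. So $u_\zeta$ exists, and $|u_\zeta|=\|d_n(\zeta)\|/\|d_n(\zeta^{-1})\|$. The product of these ratios is $1$.
\end{proof}

\section{Signed Selmer groups}\label{sec:sel}

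We apply the preceding constructions at each $\fp_i$, adding a subscript $i$ to the notation. Let $\Sigma$ consist of the primes above $p$, the bad primes and the infinite places. Let $G_{\Sigma,n}$ be the Galois group of the maximal extension of $K_n$ unramified outside $\Sigma$, and put
\[
S_n=\ker\Bigl(H^1(G_{\Sigma,n},W)\to\bigoplus_{\fq\mid\Sigma,\ \fq\nmid p}H^1(K_{n,\fq},W)\Bigr),\qquad S_\infty=\varinjlim S_n .
\]
Away from $p$, the local cohomology groups are finite and the Kummer images vanish. So $\Sel_v(A/K_n)$ is the subgroup of $S_n$ cut out by the Kummer conditions at the $\fp_i$.

\begin{definition}\label{def:sel}
The group $\Sel_v^\bs(A/K_\infty)$ consists of the classes in $S_\infty$ whose localization at $\fp_i$ is orthogonal to $\ker\Col_i^{s_i}$ for every $i$.
\end{definition}

This is the group of \cite[Definition 5.2]{IL25}. Let $Z=S_\infty^\vee$ be the Pontryagin dual, with the contragredient action of $\Gamma$; the choice of action does not affect Iwasawa invariants. Let $\ell_i:\bH_i\to Z$ be dual to localization at $\fp_i$. By \eqref{eq:ker},
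\begin{equation}\label{eq:Xs}
\cX^\bs=Z\big/\bigl\langle \ell_1\kappa_1^{s_1},\dots,\ell_d\kappa_d^{s_d}\bigr\rangle .
\end{equation}
Write $\Gamma_n=\Gal(K_\infty/K_n)$. By \eqref{eq:notors} and inflation--restriction, we have inclusions
\[
S_n\subset S_\infty^{\Gamma_n}\subset H^1(G_{\Sigma,n},W).
\]

\begin{lemma}
The $\Lambda$-module $Z$ is finitely generated of rank $d$.
\end{lemma}

\begin{proof}
The module $Z/\omega_n$ is dual to $S_\infty^{\Gamma_n}$, which has finite index in $H^1(G_{\Sigma,n},W)$. The latter is cofinitely generated over $\cO$, of corank at least $[K_n:\Q]=dp^n$ by the global Euler characteristic formula \cite[Chapter VIII]{NSW08}. So $Z$ is finitely generated of rank at least $d$. The rank is at most $d$ by \eqref{eq:Xs} and Hypothesis \ref{hyp:tors}.
\end{proof}

Let $Z^0$ be the maximal finite submodule of $Z$. Then $Z/Z^0$ has projective dimension at most one, so there is an exact sequence
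\[
0\longrightarrow\Lambda^m\stackrel{\rho}{\longrightarrow}\Lambda^{m+d}\longrightarrow Z/Z^0\longrightarrow0 .
\]
Since $\bH_i$ is free, $\ell_i$ lifts to a map $\tilde\ell_i:\bH_i\to\Lambda^{m+d}$. Define a multilinear form by
\[
\delta(z_1,\dots,z_d)=\det\bigl(\rho\mid\tilde\ell_1z_1\mid\dots\mid\tilde\ell_dz_d\bigr),\qquad z_i\in\bH_i .
\]
By \eqref{eq:Xs}, the element $f_\bs:=\delta(\kappa_1^{s_1},\dots,\kappa_d^{s_d})$ generates the characteristic ideal of $\cX^\bs$. With these generators, multilinearity gives
\begin{equation}\label{eq:D}
D_n=\delta(\kappa_{n,1},\dots,\kappa_{n,d}).
\end{equation}

\begin{definition}
Let $U_n=\Lambda_n^m\oplus\bigoplus_iE_{n,i}$. Let $\alpha_n:U_n\to\Lambda_n^{m+d}$ be the map induced by $\rho$ and the $\tilde\ell_i$, and put $\cY_n=\coker\alpha_n$.
\end{definition}

\begin{prop}\label{prop:control}
The $\cO$-modules $\cY_n$ and $\Sel_v(A/K_n)^\vee$ have the same rank. The difference of the lengths of their torsion submodules is constant for $n\gg0$.
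\end{prop}

\begin{proof}
Let $S_n'\subset S_\infty^{\Gamma_n}$ be cut out by the Kummer conditions over $K_n$ at the $\fp_i$. Its dual is $\cY_n'=\coker(\bigoplus_iE_{n,i}\to Z/\omega_n)$, which surjects onto both modules in the statement. It suffices to show that both kernels are finite of eventually constant order.

The kernel of $\cY_n'\to\cY_n$ is the image of $Z^0$. It surjects onto the image of $Z^0$ in $\cY_{n-1}'$, so its order is non-decreasing and bounded.

The other kernel is dual to $S_n'/\Sel_v(A/K_n)$, which embeds in
\[
\cT_n=\bigoplus_{\fq\mid\Sigma,\ \fq\nmid p}\ker\bigl(H^1(K_{n,\fq},W)\to H^1(K_{\infty,\fq},W)\bigr).
\]
We compute $\cT_n$ as in \cite[Lemma 3.3]{Gre99}. Places that split completely in $K_\infty$ contribute nothing. For $n\gg0$, every other $\fq$ is inert in $K_\infty/K_n$ and contributes $H^1(\Gamma_n,N)=N/\omega_nN$, where $N=W(K_{\infty,\fq})$. As $N^{\Gamma_n}$ is finite, $\omega_nN$ contains the maximal divisible subgroup $N_{\rm div}$. Hence $N/\omega_nN$ equals the finite group $N/N_{\rm div}$ for $n\gg0$.

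Corestriction corresponds to the natural projection $N/\omega_{n+1}N\to N/\omega_nN$, so $\cT_{n+1}\to\cT_n$ is bijective for $n\gg0$. Corestriction therefore embeds $S_{n+1}'/\Sel_v(A/K_{n+1})$ in $S_n'/\Sel_v(A/K_n)$. The orders of these finite groups are thus eventually non-increasing, hence eventually constant.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout this section, $\zeta$ runs over the roots of unity of order $p^n$.

\subsection{Calculating the growth of the auxiliary modules}

\begin{prop}\label{prop:snake}
Let $n\ge1$, and suppose that $D_n(\zeta)\ne0$ for all $\zeta$. Then $\cY_n$ and $\cY_{n-1}$ have the same $\cO$-rank $r$, and
\[
\length(\cY_n)_{\rm tors}-\length(\cY_{n-1})_{\rm tors}=e_v\sum_\zeta\ord_pD_n(\zeta)-e_vr .
\]
\end{prop}

\begin{proof}
The restriction map $\bH_i/\omega_{n-1}\to\bH_i/\omega_n$ is multiplication by $\Phi_n$, and it induces the inclusion $E_{n-1,i}\subset E_{n,i}$. By Proposition \ref{prop:gen}, we obtain a commutative diagram with exact rows
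\[
\begin{CD}
0@>>>U_{n-1}@>{\Phi_n}>>U_n@>>>(\Lambda/\Phi_n)^{m+d}@>>>0\\
@.@V{\alpha_{n-1}}VV@V{\alpha_n}VV@V{\beta}VV\\
0@>>>\Lambda_{n-1}^{m+d}@>{\Phi_n}>>\Lambda_n^{m+d}@>>>(\Lambda/\Phi_n)^{m+d}@>>>0
\end{CD}
\]
in which $\beta$ has determinant $\delta(d_{n,1},\dots,d_{n,d})\bmod\Phi_n$. The determinant of $\beta$ over $\cO$ is the product of the values of this element at all $\zeta$. By Proposition \ref{prop:kappa} and \eqref{eq:D}, it is a unit multiple of $\prod_\zeta D_n(\zeta)$. So $\beta$ is injective, and its cokernel has length $e_v\sum_\zeta\ord_pD_n(\zeta)$. The snake lemma gives an exact sequence
\[
0\longrightarrow\cY_{n-1}\stackrel{\Phi_n}{\longrightarrow}\cY_n\longrightarrow\coker\beta\longrightarrow0 .
\]
In particular, the two ranks agree.

The natural surjection $\cY_n\to\cY_{n-1}$ is therefore an isomorphism modulo torsion. Its composite with $\Phi_n:\cY_{n-1}\to\cY_n$ is multiplication by $p$. Hence, modulo torsion, $\Phi_n$ is injective with cokernel of length $e_vr$. The rest of the length of $\coker\beta$ is the difference of the lengths of the torsion submodules.
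\end{proof}

\subsection{Conclusion of the proof}
By Hypothesis \ref{hyp:tors}, each $f_\bs$ is non-zero. Weierstrass preparation and Lemma \ref{lem:val} give, for $n\gg0$ and every $\zeta$,
\begin{equation}\label{eq:weight}
e_v\,\phi(p^n)\ord_p\bigl(f_\bs H_n^{s_1}\cdots H_n^{s_d}\bigr)(\zeta)=w(\bs,n).
\end{equation}
For $n$ of a fixed parity, each $w(\bs,n)$ is either an affine function of $\phi(p^n)$ or identically infinite. The set of minimizers is thus eventually constant on each parity. If it has a single element $\bs$, then \eqref{eq:weight} and the ultrametric inequality give
\begin{equation}\label{eq:dominant}
e_v\sum_\zeta\ord_pD_n(\zeta)=w(\bs,n)<\infty .
\end{equation}

We check that the minimizer is unique in cases (a)--(c). Let $\bs_n$ be $(\sharp,\dots,\sharp)$ for even $n$ and $(\flat,\dots,\flat)$ for odd $n$. In case (a), only $w(\bs_n,n)$ is finite. So assume $a\neq0$. In case (b), \eqref{eq:frac} and the inequality $r_p>1/(p+1)$ show that $w(\bs,n)-w(\bs_n,n)>0$ for $\bs\ne\bs_n$ and $n\gg0$. In case (c), \eqref{eq:frac} shows that changing $s_i$ from $\flat$ to $\sharp$ changes $w(\bs,n)$ by
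\[
C_i\,\phi(p^n)+e_v\Bigl(l_i+\frac{p-1}{p+1}\Bigr),
\]
where $C_i\in\Q$ and $l_i\in\mathbb Z$ depend only on $i$ and the parity of $n$. The constant term is non-zero, so this quantity is non-zero for $n\gg0$. Each coordinate of a minimizer is therefore uniquely determined.

Next, $D_n(\zeta)\ne0$ for $n\gg0$ and every $\zeta$, in all cases. If the minimizer is unique, this follows from \eqref{eq:dominant}. Otherwise $a\ne0$, and we apply Proposition \ref{prop:nonvan} to the form $P=\sum_\bs f_\bs\,x_{s_1}\cdots x_{s_d}$. This form is non-zero, since its coefficient of $x_\sharp^d$ is $f_{(\sharp,\dots,\sharp)}$.

Propositions \ref{prop:control} and \ref{prop:snake} now show that the corank of $\Sel_v(A/K_n)$ is eventually a constant $r$. Part (i) follows from the exact sequence
\[
0\to A(K_n)\otimes_{\cO_F}F_v/\cO\to\Sel_v(A/K_n)\to\Sha(A/K_n)[v^\infty]\to0 .
\]
If the groups on the right are finite, then $r=r_\infty$, and $e_n$ is the length of the torsion submodule of $\Sel_v(A/K_n)^\vee$. The same two propositions give (ii). Substituting \eqref{eq:dominant} into (ii) gives \eqref{eq:closed}, which completes the proof of (iii). \qed

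\appendix
\section{Non-vanishing of binary forms at roots of unity}\label{app}

The proof below combines Sprung's logarithmic matrix \cite{Spr12,Spr17} with the Galois argument of Ihara, Serre and Tate for torsion points on curves (see \cite{Lan65}).

\begin{prop}\label{prop:nonvan}
Suppose that $a\ne0$, and let $P\in\Lambda[x_\sharp,x_\flat]$ be homogeneous and non-zero. Then, for $n\gg0$, the element $P(h_n)\in\Lambda$ vanishes at no $\zeta$ of order $p^n$.
\end{prop}

\begin{proof}
Suppose that there are infinitely many exceptional $\zeta$. Passing to a factor, we may assume that $P$ is irreducible. A non-zero element of $\Lambda$ has finitely many zeros, so $P$ has positive degree and is irreducible over $\Frac\Lambda$. By Lemma \ref{lem:val}, $P$ is not a multiple of $x_\flat$. So the coefficient $g$ of $x_\sharp^{\deg P}$ is non-zero.

\emph{Step 1: a symmetry of $P$.} Choose an integer $c>1$ so close to $1$ in $\Zp$ that $\zeta\mapsto\zeta^c$ is induced by an element of $\Gal(\overline F_v/F_v)$. Let $[c]$ denote the substitution $\gamma\mapsto\gamma^c$. Since $[c]\Phi_n\equiv\Phi_n\bmod\omega_n$, Lemma \ref{lem:dec} applies to each sequence $([c]H_n^\bullet)_n$. It gives a $2\times2$ matrix $G$ over $\Lambda$ with
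\[
[c]h_n\equiv h_nG\bmod\omega_n\qquad(n\ge0).
\]
Put $P'(x)=([c]P)(xG)$, where $x=(x_\sharp,x_\flat)$. If $\zeta$ is exceptional of order $p^n$, then so is its conjugate $\zeta^c$, and $P'(h_n)(\zeta)=P(h_n)(\zeta^c)=0$. As $h_n(\zeta)\neq0$, the resultant of $P$ and $P'$ vanishes at every exceptional $\zeta$, and is therefore zero. By irreducibility, $P'=uP$ with $u\in\Frac\Lambda$.

\emph{Step 2: an analytic zero of $P$.} For $n\geq1$, put
\[
B=\begin{pmatrix}a&1\\-p&0\end{pmatrix},\qquad
\cH_n=\begin{pmatrix}h_n\\-\Phi_nh_{n-1}\end{pmatrix}.
\]
Modulo $\omega_n$, we have $\cH_{n+1}\equiv B\cH_n$ and $[c]\cH_n\equiv\cH_nG$. The matrix $B/\sqrt p$ has determinant $1$ and integral trace, so $\|B^{-n}\|=O(p^{n/2})$. On each closed disc of radius less than $1$, we have $|\omega_n|=O(p^{-n})$. Hence $M=\lim B^{-n}\cH_n$ is analytic on the open unit disc, and $[c]M=MG$. Moreover, $M$ is the identity at $X=0$, and $M(\zeta)=B^{-n}\cH_n(\zeta)$ for $\zeta$ of order $p^n$.

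The non-zero form $Q(x)=P(xM)$ satisfies $[c]Q=P'(xM)=uQ$. The ratios of its coefficients are thus elements of $F_v((X))$ fixed by $[c]$. They are constant, because $[c]X=cX+\cdots$ and $c$ is not a root of unity. So there are a finite extension $L/F_v$ and a non-zero $z\in L^2$ such that $P(zM)=0$.

\emph{Step 3: valuations.} Write $zM=(m^\sharp,m^\flat)$. Since $g\ne0$ and $zM\neq0$, we have $m^\flat\ne0$. The function $\tau=gm^\sharp/m^\flat$ satisfies a monic equation over $\Lambda$. It therefore has no poles in the open unit disc and is bounded there by $1$; that is, $\tau\in\cO_L[[X]]$.

For $\zeta$ of order $p^n$, we have $zM(\zeta)=\beta_nh_n(\zeta)$, where $\beta_n$ is the first coordinate of $zB^{-n}$. No two consecutive $\beta_n$ vanish, because $(0,y)B=(-py,0)$. So, for infinitely many $n$ of one parity,
\[
\tau(\zeta)H_n^\flat(\zeta)=g(\zeta)H_n^\sharp(\zeta).
\]
In particular, $\tau\ne0$. Apply Weierstrass preparation to $\tau$ and $g$, and use Lemma \ref{lem:val}. For all large such $n$, we obtain $q_n^\sharp-q_n^\flat=C\phi(p^n)+l$ with fixed $C\in\Q$ and $l\in\mathbb Z$. Comparing with \eqref{eq:frac} at two values of $n$ gives $l=(p-1)/(p+1)$, a contradiction.
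\end{proof}

\end{document}
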